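\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\Large {\bf The codimension of tight polyhedral manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}

{\em
We determine the order of growth of the largest codimension of a tight polyhedral manifold, in every dimension and for every degree of connectivity. A tight $(k-1)$-connected $d$-dimensional polyhedron spanning $\R^m$ has total Betti number at least $c_d\binom{m+1}{k+1}$, where $c_d>0$. Conversely, if $m>d\geq 2k$, then every connected sum of at least $\binom{m}{k+1}$ copies of $S^k\times S^{d-k}$ has a tight polyhedral embedding spanning $\R^m$. Up to constant factors, this extends the theorems of Banchoff and K\"uhnel on tight polyhedral surfaces to all dimensions.
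}

\medskip
\noindent
\textbf{MSC 2020: } {\bf 57Q35}; 52B70; 57Q15; 53C42

\medskip
\noindent
\textbf{Keywords: } tightness, polyhedral manifolds, substantial codimension, generalised Heawood inequality, cyclic polytopes

\section{Introduction}

A manifold in Euclidean space is tight if cutting it with a half space never creates new homology. One of the oldest questions about tight manifolds is how many dimensions they can span. Kuiper showed that a smooth tight $d$-manifold spans at most $d(d+3)/2$ dimensions \cite{Kuiper}. Banchoff discovered that there is no such bound for polyhedra \cite{Banchoff65}, so here the answer has to depend on the topology. For surfaces it is given by the Heawood inequality, and it grows like the square root of the genus \cite{Banchoff74,Kuehnel80}.

For a tight $(k-1)$-connected polyhedral $2k$-manifold $M$ spanning $\R^m$, K\"uhnel \cite{Kuehnel94,Kuehnel95} proposed the generalised Heawood inequality
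\begin{equation}
\label{eq:heawood}
\binom{m-k-1}{k+1}\leq\binom{2k+1}{k+1}\beta_k(M).
\end{equation}
Novik and Swartz proved it for triangulations with $m+1$ vertices \cite{NS}, and the general case follows from work of Adiprasito \cite{Adiprasito} and of Adiprasito and Pat\'akov\'a \cite{AP}. In odd dimensions, Spreer \cite{Spreer} showed that the $k$-th Betti number of a tight $(k-1)$-connected combinatorial $(2k+1)$-manifold with $m+1$ vertices is at least of order $m^{k+1}$ as well.

The known examples are far from these bounds. For $k\geq2$, the literature contains only finitely many $(k-1)$-connected tight triangulations in each dimension. The families of unbounded codimension that we are aware of come from sub-complexes of the $m$-cube \cite{KS}, and their Betti numbers grow exponentially in $m$. See \cite{BK} for a survey.

\medskip
We close this gap up to a constant factor. The main result is the following construction.

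\begin{theorem}
\label{thm:existence}
Let $k\geq1$, $d\geq 2k$, $m\geq d+1$ and
$$ g\;\geq\;\binom{m}{k+1}. $$
Then $(S^k\times S^{d-k})^{\#g}$ has a polyhedral embedding into $\R^m$ which is tight with respect to every field, and whose convex hull is an $m$-simplex.
\end{theorem}

The second result is a matching necessary condition. Apart from the constant, it extends Spreer's bound from tight triangulations of odd-dimensional manifolds to all tight polyhedra.

\begin{theorem}
\label{thm:bound}
Let $X\subset\R^m$ be a $d$-dimensional polyhedron which is tight with respect to a field $\F$ and does not lie in a hyperplane. Let $k\geq 1$, and assume that $\tilde H_i(X,\F)=0$ for $i<k$. Then
$$ \binom{m+1}{k+1}\;\leq\;6^{\binom{d+2}{2}}\sum_{i=0}^d\beta_i(X,\F). $$
\end{theorem}

For $k=1$ the assumption on the homology always holds. Hence the square root bound for surfaces is valid, up to a constant depending on $d$, for every tight polyhedron. Combining the two theorems gives the following.

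\begin{kor}
\label{kor:main}
Fix $k\geq1$ and $d\geq2k$. The largest dimension spanned by a tight polyhedral embedding of $(S^k\times S^{d-k})^{\#g}$ is $\Theta(g^{1/(k+1)})$ as $g\to\infty$.
\end{kor}

The manifolds in Theorem~\ref{thm:existence} have vertices other than those of their convex hull, so they are not tight triangulations. We do not decide whether there are infinitely many simply connected tight triangulations in a fixed dimension, and we do not determine the optimal constants.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Complexes and polyhedra}

A {\em polyhedron} is a finite union of convex polytopes in Euclidean space. Triangulations of polyhedra consist of straight simplices, and manifolds are piecewise linear ($PL$). We identify a simplex with its vertex set, denote joins by $*$, and write $[n]=\{1,\ldots,n\}$.

Homology is taken with coefficients in a fixed field $\F$, and $\beta(\cdot)$ is the sum of all Betti numbers of a space or a pair. The complex $\{\emptyset\}$ has reduced homology $\F$ in degree $-1$. The {\em void} complex has no faces at all, and its reduced homology vanishes.

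\subsection{Tightness}

\begin{definition}[Tightness \cite{Kuehnel95}]
A connected polyhedron $X\subset\R^m$ is {\em tight} (with respect to $\F$) if $H_*(X\cap h)\to H_*(X)$ is injective for every open or closed half space $h$.
\end{definition}

If $X$ is triangulated, then $X\cap h$ deformation retracts onto the sub-complex induced by the vertices in $h$. It is therefore enough to test half spaces $\{f\geq c\}$ for which the affine function $f$ takes distinct values, all different from $c$, on the vertices.

\subsection{Ascending links}

Let $X$ be a polytopal complex, and let $f$ be an affine function which is {\em generic}, that is, injective on the vertices. The {\em ascending link} $\operatorname{lk}^{\uparrow}(x)$ of a vertex $x$ is its link in the union of those cells on which $f$ attains its minimum at $x$. If $c<f(x)<c'$ and no other vertex has its value in $[c,c']$, then
\begin{equation}
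\label{eq:morse}
H_i\big(X\cap\{f\geq c\},\,X\cap\{f\geq c'\}\big)\;\cong\;\tilde H_{i-1}(\operatorname{lk}^{\uparrow}(x)),
\end{equation}
see \cite[Section 2]{BB} or \cite{Kuehnel95}.

\subsection{Balls in cyclic polytopes}

Let $R$ be a finite linearly ordered set with $|R|\geq2t$. We write $D_t(R)$ for the complex whose facets are the unions of $t$ disjoint pairs of consecutive elements of $R$. Equivalently, the facets are the $2t$-subsets all of whose maximal runs in $R$ have even length. In particular $D_0(R)=\{\emptyset\}$.

For $t\geq1$, Gale's evenness condition \cite{Ziegler} identifies these sets with the facets of the cyclic $2t$-polytope on $|R|+1$ vertices which avoid the last vertex. Thus $D_t(R)$ is a $PL$-ball of dimension $2t-1$. These balls also appear in the work of Billera and Lee \cite{BL}. We need the following well-known description of their faces.

\begin{lemma}
\label{lem:faces}
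A set $G\subset R$ is a face of $D_t(R)$ if and only if it does not contain $t+1$ elements no two of which are consecutive in $R$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse we use induction on $|R|$, the cases $t=0$ and $|R|=2t$ being trivial. If $\max R\notin G$, delete $\max R$. Otherwise use the two largest elements of $R$ as one of the pairs. The rest of $G$ does not contain $t$ pairwise non-consecutive elements, and so it is covered by $t-1$ further pairs.
\end{proof}

\subsection{Handlebodies}

For handles, collapsing and regular neighbourhoods we refer to \cite{RS}. The next fact is standard.

\begin{lemma}
\label{lem:handlebody}
Let $k\geq 1$ and $d\geq2k$, and let $N$ be obtained from a $(d+1)$-ball by attaching $g$ handles of index $k$. If $N$ has a $PL$-embedding into $\R^{d+1}$, then $\partial N\cong(S^k\times S^{d-k})^{\#g}$.
\end{lemma}

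\begin{proof}
For $k=1$ the manifold $N$ is an orientable handlebody. Let $k\geq2$. We may assume that the handles are attached disjointly to the ball. Their attaching spheres have dimension $k-1$ and $d\geq2(k-1)+2$, so by general position they form a trivial link in $S^d$. Hence $N$ is a boundary connected sum of $g$ manifolds, each of which is a regular neighbourhood of a $k$-sphere in $\R^{d+1}$. These spheres have codimension at least three and are therefore unknotted \cite{Zeeman}. So every summand is $S^k\times B^{d+1-k}$.
\end{proof}

\section{Tightness of polyhedra and of their boundaries}
\label{sec:criteria}

We will use two criteria for tightness. The first one comes from critical point theory.

\begin{prop}
\label{prop:morse}
Let $X$ be a polytopal complex and $k\geq1$. Assume that for every generic $f$, and for every vertex $x$ other than the highest one, $\tilde H_i(\operatorname{lk}^{\uparrow}(x))=0$ for $i\neq k-1$. Then $X$ is tight, and $\tilde H_i(X)=0$ for $i\neq k$.
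\end{prop}

\begin{proof}
Since $X$ can be triangulated without new vertices, it suffices to consider non-empty sets $Y=X\cap\{f\geq c\}$ with $f$ generic and $c$ not the value of a vertex. By (\ref{eq:morse}), the groups $\tilde H_i(Y)$ and $H_i(X,Y)$ vanish for $i\neq k$. In particular $H_{k+1}(X,Y)=0$, and so $H_*(Y)\to H_*(X)$ is injective. The last claim is the case $Y=X$.
\end{proof}

The second criterion passes tightness on to a subspace.

\begin{prop}
\label{prop:sub}
Let $X$ be tight and let $Y\subset X$ be a connected sub-polyhedron such that
\begin{enumerate}[(i)]
\item $H_*(X\cap h,Y\cap h)\to H_*(X,Y)$ is injective for all open half spaces $h$, and
\item $H_i(X)\to H_i(X,Y)$ is zero for all $i\geq1$.
\end{enumerate}
Then $Y$ is tight.
\end{prop}

\begin{proof}
Suppose that $z\in H_i(Y\cap h)$ vanishes in $Y$. Then it vanishes in $X$, and by tightness in $X\cap h$. Hence $z=\partial y$ for some $y\in H_{i+1}(X\cap h,Y\cap h)$. The image of $y$ in $H_{i+1}(X,Y)$ has boundary zero, so it is zero by (ii). Now (i) gives $y=0$.
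\end{proof}

\begin{kor}
\label{kor:boundary}
Let $N\subset\R^m$ be a tight polyhedral $(d+1)$-manifold with connected boundary. If $N$ also has a $PL$-embedding into $\R^{d+1}$, then $\partial N\subset\R^m$ is tight.
\end{kor}

\begin{proof}
The manifold $N$ is orientable. For an open half space $h$, Lefschetz duality identifies
$$H_i(N\cap h,\partial N\cap h)\to H_i(N,\partial N) \qquad\textrm{with}\qquad H^{d+1-i}(N,N\setminus h)\to H^{d+1-i}(N).$$
The second map is injective, because $H^*(N)\to H^*(N\setminus h)$ is surjective by tightness. This is condition (i). If we regard $N$ as a subset of $\R^{d+1}$, then $H_i(N)\to H_i(N,\partial N)\cong H_i(\R^{d+1},\R^{d+1}\setminus\operatorname{int}N)$ factors through $H_i(\R^{d+1})$. This gives condition (ii).
\end{proof}

\section{An upper bound for the codimension of tight polyhedra}
\label{sec:bound}

In a tight triangulation, every set of vertices is cut off by a half space. The proof in \cite{Spreer} averages the Euler characteristic over such sets. For a general tight polyhedron we first group the vertices into $m+1$ classes which can be cut off independently. We then average Betti numbers of pairs in place of Euler characteristics.

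Throughout this section $X$ is as in Theorem~\ref{thm:bound}, with a fixed triangulation, and $C=\{0,\ldots,m\}$.

\begin{lemma}
\label{lem:colour}
The vertices of $X$ can be coloured by $C$, using every colour, so that the following holds. For each $W\subset C$, the sub-complex $X_W$ induced by the vertices with colours in $W$ satisfies that $H_*(X_W)\to H_*(X)$ is injective.
\end{lemma}

\begin{proof}
Choose a flag $\Pi_0\subset\cdots\subset\Pi_m$ of faces of the convex hull of $X$, with $\dim\Pi_i=i$. Give a vertex $w$ the smallest colour $i$ for which $w\in\Pi_i$. The vertices of the convex hull are vertices of $X$, so every colour occurs.

Let $a_0=1$. For $i\geq1$ let $a_i$ be an affine function which vanishes on $\Pi_{i-1}$ and is positive on $\Pi_i\setminus\Pi_{i-1}$. If $w$ has colour $i$, then $a_i(w)>0$ and $a_j(w)=0$ for all $j>i$. Hence, for $s$ sufficiently large, the function
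$$\sum_{j\in W}s^ja_j-\sum_{j\notin W}s^ja_j$$
is positive exactly on the vertices with colours in $W$. The claim now follows from tightness.
\end{proof}

For a non-empty set $\sigma\subset C$ we put
$$ \dot X_\sigma=\bigcup_{\tau\subsetneq\sigma}X_\tau, \qquad c(\sigma)=\beta(X_\sigma,\dot X_\sigma),\qquad c_j=\sum_{|\sigma|=j}c(\sigma).$$

\begin{lemma}
\label{lem:lower}
If $|\sigma|=k+1$, then $H_k(X_\sigma,\dot X_\sigma)\neq0$. In particular $c_{k+1}\geq\binom{m+1}{k+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:colour} we have $\tilde H_i(X_\tau)=0$ for all $i<k$ and all $\tau\neq\emptyset$. Working upwards in dimension, we can thus define an augmentation preserving chain map $\varphi$ from the $k$-skeleton of the simplex on $C$ to $X$, such that $\varphi(\tau)$ is a chain in $X_\tau$.

Let $\pi$ be the simplicial map which sends each vertex to its colour. Then $\pi\varphi(\tau)$ is a multiple of $\tau$. By induction its boundary is $\partial\tau$, so it equals $\tau$. Hence $\varphi(\sigma)$ is a cycle of the pair $(X_\sigma,\dot X_\sigma)$ which $\pi$ maps to a generator of $H_k(\sigma,\partial\sigma)$.
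\end{proof}

Let $X^j$ be the sub-complex of simplices with at most $j$ colours. We write $X^j_W=X^j\cap X_W$ and $b_j=\max_W\beta(X^j_W)$.

\begin{lemma}
\label{lem:upper}
For $j\geq2$ we have $b_{j-1}\leq b_j+c_j\leq 6^j\,b_j$.
\end{lemma}

\begin{proof}
The chain complex of $(X^j_W,X^{j-1}_W)$ is the direct sum of those of the pairs $(X_\sigma,\dot X_\sigma)$ with $\sigma\subset W$ and $|\sigma|=j$. This gives the first inequality.

For the second one, distribute the colours independently and uniformly into classes $C_1,\ldots,C_j$. A given $j$-set meets every class with probability $j!/j^j\geq e^{-j}$. So we can fix a distribution for which the $j$-sets $\sigma$ meeting every class contribute at least $e^{-j}c_j$ to the sum $c_j$. Put $Y=X^j$ and $Y_i=X^j_{C\setminus C_i}$. The chain complex of $(Y,Y_1\cup\cdots\cup Y_j)$ is the direct sum of those of $(X_\sigma,\dot X_\sigma)$ over exactly these $\sigma$. Therefore
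$$ e^{-j}c_j\;\leq\;\beta(Y,Y_1\cup\cdots\cup Y_j)\;\leq\;\sum_{I\subset[j]}\beta\Big(Y\cap\bigcap_{i\in I}Y_i\Big)\;\leq\;2^jb_j. $$
The middle inequality holds for any sub-complexes $Y_i$ of any complex $Y$. Indeed, with $U=Y_1\cup\cdots\cup Y_{j-1}$, the exact sequence of a triple gives $\beta(Y,U\cup Y_j)\leq\beta(Y,U)+\beta(Y_j,U\cap Y_j)$, and we can use induction on $j$. Finally, $1+(2e)^j\leq6^j$ for $j\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We may assume $k\leq m$, and then $k\leq d$ by Lemma~\ref{lem:lower}. Since $X^{d+1}=X$, Lemma~\ref{lem:colour} gives $b_{d+1}\leq\beta(X)$. Lemmas~\ref{lem:lower} and \ref{lem:upper} now yield
\[ \binom{m+1}{k+1}\leq c_{k+1}\leq6^{k+1}b_{k+1}\leq 6^{(k+1)+\cdots+(d+1)}\,b_{d+1}\leq 6^{\binom{d+2}{2}}\beta(X). \qedhere\]
\end{proof}

\section{A tight thickening of the $k$-skeleton of the simplex}
\label{sec:construction}

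From now on we fix $k\geq1$, $d\geq2k$ and $n=m+1\geq d+2$. Let
$$\Delta=\{x\in\R^n \mid x_i\geq0,\ x_1+\cdots+x_n=1\},$$
and let $K$ be its $k$-skeleton. The complex $K$ is tight, but a manifold obtained by thickening it will in general have extra critical points near the faces of low dimension. We avoid these by thickening each face only towards certain other vertices, which are selected by a parking rule.

\subsection{The parking rule}

Think of $[n]$ as a row of parking spaces. A car with {\em preference} $s\in[n]$ takes the largest free space in $\{1,\ldots,s\}$. If there is none, it takes the smallest free space. This is a variant of the process of Konheim and Weiss \cite{KW}.

\begin{lemma}
\label{lem:parking}
Assume that at least two spaces are free. Then the set of spaces taken by two successive cars does not depend on their order. If they have the same preference, they take two spaces which are consecutive among the free ones.
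\end{lemma}

\begin{proof}
Let $r_1<r_2<\cdots$ be the free spaces. Suppose that the two cars, each arriving first, would take $r_i$ and $r_j$ respectively. If $i\neq j$, then neither car affects the choice of the other. If $i=j\geq2$, they take $r_i$ and $r_{i-1}$. If $i=j=1$, they take $r_1$ and $r_2$.
\end{proof}

\begin{definition}
\label{def:S}
Let $\rho\subset[n]$ with $|\rho|\leq k+1$. Start with the spaces $1,\ldots,d-2k$ occupied, and park two cars of preference $s$ for each $s\in\rho$. We write $P(\rho)$ for the resulting set of occupied spaces, and put
$$ R(\rho)=[n]\setminus P(\rho),\qquad t(\rho)=k+1-|\rho|. $$
Let $S_\rho$ be the simplicial complex whose facets are the sets $P(\sigma)$ with $\sigma\supset\rho$ and $|\sigma|=k+1$. For $|\rho|>k+1$ we let $S_\rho$ be void.
\end{definition}

We have $|P(\rho)|=d+2-2t(\rho)$. So there is room for all cars, $|R(\rho)|\geq2t(\rho)$, and $S_\rho$ is pure of dimension $d+1$. Moreover,
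\begin{equation}
\label{eq:monotone}
\rho\subset P(\rho)\subset P(\rho')\qquad\textrm{and}\qquad S_{\rho'}\subset S_\rho\qquad\textrm{whenever }\rho\subset\rho' .
\end{equation}
For example, if $d=2k$ and $\rho$ contains neither $1$ nor two consecutive integers, then $P(\rho)$ consists of the pairs $\{s-1,s\}$ with $s\in\rho$.

\begin{lemma}
\label{lem:join}
For $|\rho|\leq k+1$ we have $S_\rho=P(\rho)*D_{t(\rho)}(R(\rho))$.
\end{lemma}

\begin{proof}
Let $\sigma\supset\rho$, and park the cars of $\rho$ first. Each further element of $\sigma$ occupies two spaces which are consecutive among those still free. This preserves the property that all maximal runs of occupied spaces in the ordered set $R(\rho)$ have even length. Hence $P(\sigma)\setminus P(\rho)$ is a facet of $D_{t(\rho)}(R(\rho))$.

Conversely, take $t(\rho)$ disjoint pairs of consecutive elements of $R(\rho)$, and let $\sigma$ consist of $\rho$ and the larger element of each pair. The two cars of such an element fill its pair, so every facet arises.
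\end{proof}

The next lemma is the key step. Its complexes will turn out to be the ascending links of our thickening. For pairwise disjoint sets $\rho,A,W\subset[n]$ with $|\rho|\leq k+1$ define
$$ L(\rho;A,W)=\{B\cup T \mid B\subset A,\ T\subset W,\ A\cup T\in S_{\rho\cup B}\}. $$
By (\ref{eq:monotone}) this is a simplicial complex, possibly void.

\begin{lemma}
\label{lem:key}
If $A\cup W\neq\emptyset$, then $\tilde H_i(L(\rho;A,W))=0$ for all $i\neq t(\rho)-1$.
\end{lemma}

\begin{proof}
Write $L=L(\rho;A,W)$ and $t=t(\rho)$. If $t=0$, then $L$ is void or consists of all subsets of $W\cap P(\rho)$, and the claim holds. So let $t\geq1$. We use induction on $|A\cup W|$. If $A\cup W=\{u\}$, then $L$ is a point, since $\{u\}\in S_{\rho\cup u}\subset S_\rho$.

Otherwise let $u$ be the largest element of $A\cup W$, and put $A'=A\setminus u$, $W'=W\setminus u$ and
$$ L_0=L(\rho;A',W'),\qquad L_1=L(\rho\cup u;A',W')\subset L_0 . $$
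We will show that $L$ is either a (possibly void) cone with apex $u$, or equal to $L_0\cup(u*L_1)$. In the second case the claim follows from the induction hypothesis and the exact sequence
$$\tilde H_i(L_0)\to\tilde H_i(L)\to\tilde H_{i-1}(L_1).$$

Let $B\subset A'$ with $|B|\leq t$, let $\rho'=\rho\cup B$ and $t'=t-|B|$, and let $G\subset A'\cup W'$. All elements of $B$ and $G$ are smaller than $u$.

\medskip
\noindent
{\bf Case 1}: {\em $u\in P(\rho)$, or $R(\rho)$ has at most $2t$ elements in $\{1,\ldots,u\}$.} We claim that
\begin{equation}
\label{eq:case1}
G\cup u\in S_{\rho'}\quad\Longleftrightarrow\quad G\in S_{\rho'} .
\end{equation}
If $u\in P(\rho)$, this holds because $u$ lies in every facet of $S_{\rho'}$. Otherwise let $F$ consist of $P(\rho)$ and the first $2t$ elements of $R(\rho)$, so that $\{1,\ldots,u\}\subset F$. Each of the at most $2t$ cars of $B$ takes a space below $u$ or the smallest free space. Hence $P(\rho')\subset F$, and $F\setminus P(\rho')$ consists of the first $2t'$ elements of $R(\rho')$. By Lemma~\ref{lem:join} we have $F\in S_{\rho'}$, so both sides of (\ref{eq:case1}) are true.

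If $u\in W$, then (\ref{eq:case1}) says that $L$ is a cone with apex $u$. If $u\in A$, it says that the faces of $L$ not containing $u$ form $L_0$. In this case the link of $u$ is $L_1$, since $u$ lies in every facet of $S_{\rho'\cup u}$.

\medskip
\noindent
{\bf Case 2}: {\em $u\in R(\rho)$, and $R(\rho)$ has at least $2t$ elements smaller than $u$.} We claim that
\begin{equation}
\label{eq:case2}
G\cup u\in S_{\rho'}\quad\Longleftrightarrow\quad G\in S_{\rho'\cup u} .
\end{equation}
The implication from right to left follows from (\ref{eq:monotone}). Now let $G\cup u\in S_{\rho'}$. All cars of $B$ park below $u$. So $u\in R(\rho')$, and $R(\rho')$ has at least $2t'$ elements smaller than $u$. Since $u$ is a vertex of $S_{\rho'}$, Lemma~\ref{lem:join} gives $t'\geq1$. Thus $u$ has a predecessor $u'$ in $R(\rho')$, and
$$R(\rho'\cup u)=R(\rho')\setminus\{u',u\}.$$
Suppose that $G\notin S_{\rho'\cup u}$. By Lemmas~\ref{lem:faces} and \ref{lem:join}, the set $G$ contains $t'$ pairwise non-consecutive elements of $R(\rho'\cup u)$. They are all smaller than $u'$. Together with $u$ they form $t'+1$ pairwise non-consecutive elements of $R(\rho')$, which contradicts $G\cup u\in S_{\rho'}$.

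If $u\in A$, then (\ref{eq:case2}) says that $L$ is a cone with apex $u$. If $u\in W$, it says that the link of $u$ is $L_1$, while the faces not containing $u$ form $L_0$ by definition.
\end{proof}

\subsection{The handlebody}

We regard all complexes $S_\rho$ as sub-complexes of $\Delta$. By Lemma~\ref{lem:join}, the complex $S=S_\emptyset$ is a $PL$-ball of dimension $d+1$. Fix $0<\varepsilon<n^{-2}$, and for $x\in\Delta$ let $\rho(x)=\{i\mid x_i>\varepsilon\}$. Our thickening of $K$ is
\begin{equation}
\label{eq:N}
N=\{x\in\Delta\mid \supp(x)\in S_{\rho(x)}\}.
\end{equation}
It follows from (\ref{eq:monotone}) that $K\subset N\subset S$.

\begin{prop}
\label{prop:manifold}
The set $N$ is a $PL$-manifold of dimension $d+1$ with $K\subset\partial N$. It is obtained from a ball by attaching $\binom{m}{k+1}$ handles of index $k$.
\end{prop}

\begin{proof}
For $1\leq|\rho|\leq k+1$ let
$$ N_\rho=\{x\in S_\rho\mid x_i\geq\varepsilon\textrm{ for }i\in\rho,\quad x_i\leq\varepsilon\textrm{ for }i\notin\rho\}. $$
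If $x\in N_\rho$, then $\rho(x)\subset\rho$, and so $x\in N$ by (\ref{eq:monotone}). Hence $N$ is the union of the sets $N_\rho$.

The link of $\rho$ in $S_\rho$ is $(P(\rho)\setminus\rho)*D_{t(\rho)}(R(\rho))$. As $P(\rho)\neq\rho$, this is a $PL$-ball of dimension $d+1-|\rho|$. The cubical complex
$$ E_\rho=\{y\in[0,\varepsilon]^{[n]\setminus\rho}\mid\supp(y)\in S_\rho\} $$
is $PL$-homeomorphic to the cone over this link. It is therefore a ball of dimension $d+2-|\rho|$ with the origin in its boundary. The part of $N_\rho$ lying over a cube of $E_\rho$ is combinatorially the product of that cube with the simplex $\rho$. Thus $N_\rho\cong\rho\times E_\rho$.

Order the faces $\rho$ of $K$ so that each comes after its subsets, and let $N'$ be the union of the pieces preceding $N_\rho$. We claim that
$$ N_\rho\cap N'=\{x\in N_\rho\mid x_i=\varepsilon\textrm{ for some }i\in\rho\}\;\cong\;\partial\rho\times E_\rho . $$
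Indeed, if $x\in N_\rho\cap N_\tau$ for an earlier $\tau$, then $x_i=\varepsilon$ for $i$ in the non-empty set $\rho\setminus\tau$. Conversely, if $x\in N_\rho$ and $x_i=\varepsilon$ with $i\in\rho$, then $|\rho|\geq2$ and $x\in N_{\rho\setminus i}$.

Assume by induction that $N'$ is a $(d+1)$-manifold. Every point of $N_\rho\cap N'$ is a limit of points of $S\setminus N'$. Since $S$ is a manifold of the same dimension, it follows that $N_\rho\cap N'\subset\partial N'$. So $N_\rho$ is a handle of index $|\rho|-1$ attached to $N'$, and $N$ is a manifold. The origin lies in the boundary of every $E_\rho$, and hence $K\subset\partial N$.

Each $N_\rho$ collapses onto $(\partial\rho\times E_\rho)\cup(\rho\times\{0\})$. Doing this in decreasing order of dimension shows that, for any sub-complex $K'$ of $K$, the manifold $\bigcup_{\rho\in K'}N_\rho$ collapses onto $K'$. Let $K'$ be the closed star of the vertex $1$. This is a cone, so the corresponding manifold is a ball \cite[Chapter 3]{RS}. The remaining faces of $K$ are the $\binom{n-1}{k+1}$ faces of dimension $k$ which avoid the vertex $1$.
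\end{proof}

\begin{prop}
\label{prop:tight}
The manifold $N$ is tight with respect to every field, and $\tilde H_i(N)=0$ for $i\neq k$.
\end{prop}

\begin{proof}
Subdivide $\Delta$ by the hyperplanes $x_i=\varepsilon$. Then $N$ is a sub-complex of this subdivision, and we apply Proposition~\ref{prop:morse} to it. Let $f(x)=\sum a_ix_i$ be generic. The $a_i$ are the values of $f$ at the vertices of $\Delta$, so they are distinct.

A vertex $x$ of $N$ has one coordinate $x_v>\varepsilon$, coordinates equal to $\varepsilon$ on a set $A\subset[n]\setminus v$, and zeros elsewhere. We use the $x_u$ with $u\neq v$ as coordinates on $\Delta$. Then
$$ f=a_v+\sum_{u\neq v}(a_u-a_v)\,x_u , $$
and the cells at $x$ are locally coordinate orthants. Such an orthant is described by a set $B\subset A$ of coordinates which increase from $\varepsilon$, a set $B^-\subset A\setminus B$ of coordinates which decrease from $\varepsilon$, and a set $T$ of coordinates which increase from $0$. By (\ref{eq:N}), it lies in $N$ if and only if
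\begin{equation}
\label{eq:orthant}
A\cup T\in S_{v\cup B}.
\end{equation}
The link of $x$ is the simplicial complex formed by these orthants, and $\operatorname{lk}^{\uparrow}(x)$ is induced by the coordinate directions in which $f$ increases.

Suppose that $a_u<a_v$ for some $u\in A$. Then decreasing $x_u$ is an ascending direction, and increasing $x_u$ is not. As (\ref{eq:orthant}) does not involve $B^-$, the ascending link is a cone.

Otherwise $a_u>a_v$ for all $u\in A$. Then (\ref{eq:orthant}) shows that
$$\operatorname{lk}^{\uparrow}(x)=L(\{v\};A,W),\qquad\textrm{where } W=\{w\notin A\mid a_w>a_v\}.$$
If $A\cup W=\emptyset$, then $x$ is the highest vertex of $N$. If not, Lemma~\ref{lem:key} says that the reduced homology of $\operatorname{lk}^{\uparrow}(x)$ vanishes outside degree $t(\{v\})-1=k-1$.
\end{proof}

\section{Connected sums of sphere products}
\label{sec:sums}

The boundary of $N$ proves Theorem~\ref{thm:existence} for the smallest value of $g$. To obtain the other values we split one handle into parallel copies.

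\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Write $g=\binom{m}{k+1}+r$. Fix a $k$-face $\sigma$ of $K$, a vertex $v\in\sigma$, and $u\in P(\sigma)\setminus\sigma$. On the simplex $S_\sigma=P(\sigma)$ we use the coordinates $x_i$ with $i\neq v$. Choose disjoint non-degenerate closed intervals $J_1,\ldots,J_r\subset(0,\varepsilon)$, and consider the boxes
$$ U=\Big\{(x_i)_{i\in\sigma\setminus v}\ \Big|\ \big|x_i-\tfrac1{k+1}\big|\leq\varepsilon\Big\},\qquad Q_j=U\times\{x_u\in J_j\},\qquad E=[0,\varepsilon]^{P(\sigma)\setminus(\sigma\cup u)} . $$
By the choice of $\varepsilon$, all coordinates indexed by $\sigma$ exceed $\varepsilon$ on $U\times E_\sigma$. So this set lies in $N_\sigma$ and meets no other handle. Put
$$ N_g=N\setminus\bigcup_{j=1}^r\,(\operatorname{int}Q_j)\times E . $$
The part of $N_\sigma$ outside $U\times E_\sigma$ is a collar of its attaching region. Thus, in passing to $N_g$, the handle $N_\sigma$ is replaced by $r+1$ parallel handles of index $k$. Since $N_g$ lies in the ball $S$, Proposition~\ref{prop:manifold} and Lemma~\ref{lem:handlebody} give
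$$\partial N_g\cong(S^k\times S^{d-k})^{\#g}.$$
Moreover $K\subset\partial N_g$, so the convex hull of $\partial N_g$ is the $m$-simplex $\Delta$.

Next we apply Proposition~\ref{prop:sub} to $N_g\subset N$. By excision, $H_*(N,N_g)$ is the direct sum of the groups $H_*(Q_j\times E,\partial Q_j\times E)$, and the same holds after intersecting with an open half space $h=\{f>0\}$. In particular $H_*(N,N_g)$ is concentrated in degree $k+1$. As $H_{k+1}(N)=0$, condition (ii) holds.

For condition (i), let $q\in E$ maximise the linear part of $f$ on $E$. Moving the second coordinate towards $q$ retracts the intersection of $(Q_j\times E,\partial Q_j\times E)$ with $h$ onto the intersection of $(Q_j\times q,\partial Q_j\times q)$ with $h$. Either $h$ contains the box $Q_j\times q$, or the latter pair has no homology. In both cases the map in (i) is injective.

Hence $N_g$ is tight, and so is $\partial N_g$ by Corollary~\ref{kor:boundary}.
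\end{proof}

\begin{proof}[Proof of Corollary~\ref{kor:main}]
Let $g\geq\binom{d+1}{k+1}$, and let $m(g)$ be the largest dimension in question. We apply Theorem~\ref{thm:existence} to the largest $m$ with $\binom{m}{k+1}\leq g$, and Theorem~\ref{thm:bound} with total Betti number $2g+2$. This gives
\[ (k+1)!\;g\;<\;\big(m(g)+1\big)^{k+1}\qquad\textrm{and}\qquad \binom{m(g)+1}{k+1}\;\leq\;6^{\binom{d+2}{2}}(2g+2). \qedhere\]
\end{proof}

The following table compares the second Betti numbers of simply connected tight four-manifolds spanning $\R^m$. The last row lists the sub-manifolds of the $m$-cube whose vertex links are neighbourly three-spheres \cite{KS}.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|r|r|r|}
\hline
&$\beta_2$&$m=10$&$m=15$&$m=20$\\
\hline\hline
Lower bound (\ref{eq:heawood})&$\lceil\frac1{10}\binom{m-3}{3}\rceil$&$4$&$22$&$68$\\
\hline
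Theorem~\ref{thm:existence}&$2\binom m3$&$240$&$910$&$2\,280$\\
\hline
Sub-manifolds of the cube&$2^{m-5}(m^2-11m+32)-2$&$702$&$94\,206$&$6\,946\,814$\\
\hline
\end{tabular}
\end{center}
\medskip

\begin{remark}[Comparison with K\"uhnel's inequality]
For $d=2k$ our smallest examples have $\beta_k=2\binom{m}{k+1}$. As $m$ tends to infinity, this is $2\binom{2k+1}{k+1}$ times the lower bound given by (\ref{eq:heawood}). So the generalised Heawood inequality has the correct order for tight polyhedral manifolds in every even dimension.
\end{remark}

\begin{remark}[Comparison with Spreer's inequality]
By \cite[Theorem 1.1]{Spreer}, a tight $(k-1)$-connected combinatorial $(2k+1)$-manifold with $m+1$ vertices satisfies
$$\beta_k\;\geq\;(1+o(1))\,\frac{m^{k+1}}{4^{k+1}(k+1)!}.$$
Theorem~\ref{thm:bound} shows that this order of growth is necessary for all tight polyhedral embeddings. Theorem~\ref{thm:existence} attains it, with $\beta_k=(1+o(1))\,m^{k+1}/(k+1)!$.

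The two settings nevertheless differ. The manifold $(S^1\times S^2)^{\#g}$ can only have a tight triangulation if $80g+1$ is a perfect square \cite{BDS}. In contrast, for every $g\geq6$ it has a tight polyhedral embedding spanning more than $\sqrt{2g}-1$ dimensions.
\end{remark}

\end{document}
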